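\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\e}{\epsilon}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal rates in nonlocal homogenization]{Optimal rates in periodic homogenization of nonlocal Hamilton-Jacobi equations with coercive gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove error estimates in the periodic homogenization of parabolic Hamilton-Jacobi equations with a superlinear Hamiltonian and a nonlocal diffusion of order $\sigma\in(0,2)$. The coefficients depend on both the slow and the fast variable. For Lipschitz coefficients and a convex Hamiltonian the error is $O(\e^{\min\{1/2,1-\sigma\}})$ if $\sigma<1$ and $O(\e^{\sigma-1})$ if $\sigma>1$. For smooth data and the half Laplacian it is $O(\e)$. All these exponents are optimal, and convexity is not needed when $\sigma\ge 2/3$. We also give explicit rates in the remaining cases, and we prove uniform convergence under weaker assumptions than those of Bardi, Cesaroni and Topp.
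\end{abstract}

\maketitle

\section{Introduction}

We study how fast the solutions of
\begin{equation}\label{eq}
u^\e_t-a\Big(x,\frac x\e\Big)\I u^\e+H\Big(x,\frac x\e,Du^\e\Big)=0\quad\text{in }Q_T:=\R^N\times(0,T),\qquad u^\e(\cdot,0)=u_0,
\end{equation}
converge as $\e\to0$. The positive coefficient $a$ and the Hamiltonian $H$ are periodic in the fast variable $x/\e$, and $H$ is superlinear in the gradient. The operator $\I$ has order $\sigma\in(0,2)$ and is given by
\begin{equation}\label{op}
\I v(x)=\int_{\R^N}\big[v(x+z)-v(x)-\chi(z)\langle Dv(x),z\rangle\big]\frac{k(z)}{|z|^{N+\sigma}}\,dz .
\end{equation}
Here $k\ge0$ is bounded, $\chi$ is the indicator function of the unit ball if $\sigma\ge1$, and $\chi=0$ if $\sigma<1$. For a suitable constant $k\equiv C_{N,\sigma}$ one has $\I=-(-\Delta)^{\sigma/2}$.

Bardi, Cesaroni and Topp \cite{BCT} proved that $u^\e$ converges locally uniformly to the solution of an effective problem
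\begin{equation}\label{eff}
u_t+\bar H(x,Du,\I u)=0\quad\text{in }Q_T,\qquad u(\cdot,0)=u_0,
\end{equation}
where $\bar H$ comes from one of three cell problems, according to the sign of $\sigma-1$. Their proof uses half-relaxed limits and gives no rate. Write $\|\cdot\|$ for the norm of $L^\infty(Q_T)$. For Lipschitz coefficients and regular $u_0$, see \eqref{L} below, we prove the following.
\begin{itemize}
\item For $\sigma<1$ (Theorem \ref{sub}),
\[
\|u^\e-u\|\le C\e^{\min\{1/3,\,1-\sigma\}},\qquad\text{and}\qquad \|u^\e-u\|\le C\e^{\min\{1/2,\,1-\sigma\}}\ \text{ if $H$ is convex in $Du$.}
\]
\item For $\sigma>1$ (Theorem \ref{super}),
\[
\|u^\e-u\|\le C\e^{\sigma-1}.
\]
\item For $\sigma=1$ (Theorem \ref{crit}),
\[
\|u^\e-u\|\le C\big(\e^{1/2}+\varrho(\e)\big),
\]
where $\varrho$ is explicit in terms of $k$ and vanishes for the half Laplacian. For the half Laplacian and smooth data, $\|u^\e-u\|\le C\e$.
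\end{itemize}
Examples with the fractional Laplacian and a uniformly convex $H$ show that the orders $\e^{|1-\sigma|}$ for $\sigma\ne1$, $\e$ for $\sigma=1$, and $\e^{1/2}$ for $\sigma<1/2$, $N\ge2$, are attained. So the best exponent tends to $0$ as $\sigma\to1$, although for smooth data it equals $1$ at $\sigma=1$. We do not know whether the two remaining exponents are optimal, namely $1/3$ for nonconvex $H$ and $\sigma<2/3$, and $1/2$ for nonsmooth data and $\sigma=1$.

The estimates also improve the qualitative theorem of \cite{BCT}. For every bounded uniformly continuous $u_0$ the convergence is uniform in all of $Q_T$. If $\sigma\ne1$, no continuity of $k$ is needed. If $\sigma=1$, Lipschitz continuity of $a$ and $H$ in the space variables is relaxed to uniform continuity, and the Dini condition on nonsymmetric kernels is relaxed to the convergence of a principal value. The last condition is necessary whenever the truncated integrals stay bounded.

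Three observations drive the proofs. First, we divide \eqref{eq} by $a$ and use $u_t$ in place of $\I u$ as a parameter of the cell problem. The effective equation becomes $\bar G(x,Du,u_t)=\I u$. The interaction between $x$ and $\I u$, which is the main difficulty in \cite{BCT}, then disappears. Second, when we double variables, the gradient parameter of the corrector depends only on the difference of the two points. It does not change when both points make the same jump, so Lipschitz continuity of $u$ suffices for the error estimate. Third, on the torus an elliptic kernel dominates a constant. Splitting this constant off, as in Doeblin's argument for Markov chains, turns the cell problem into a discounted equation with a \emph{fixed} discount. In the convex case with $\sigma<1$ we replace correctors by solutions of a first order equation in an auxiliary time variable, to which a theorem of Tran and Yu \cite{TY} applies.

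\smallskip
The qualitative theory for local equations goes back to \cite{LPV,Ev}. Capuzzo-Dolcetta and Ishii \cite{CDI} obtained the rate $\e^{1/3}$ for first order equations by inserting discounted correctors in a doubling argument, and Proposition \ref{main} is modeled on their proof. For convex Hamiltonians, Tran and Yu \cite{TY} proved the rate $\e$ when there is no slow variable. Han and Jang \cite{HJ} deduced the rate $\e^{1/2}$ with a slow variable by freezing it at scale $\e^{1/2}$, as we also do. For viscous equations see \cite{CCM,QSTY,LTY,LWZ}. In particular, Lipschitz dependence of the corrector on the gradient parameter is used in \cite{QSTY} to reach the exponent $1/2$.

For nonlocal equations, qualitative results can be found in \cite{Ar,Sch,CGT,JZ}, and comparison principles with superlinear Hamiltonians in \cite{BKLT,CLLT}. The closest quantitative works concern stationary Bellman equations and rely on $C^{\sigma+\alpha}$ regularity of the effective solution. Rodr\'iguez-Paredes and Topp \cite{RT} treat $\sigma>1$ with linear growth in the gradient. They obtain a rate with an unspecified exponent, and the rate $\e^{\sigma-1}$ when there is no slow variable, in which case the effective solution is constant. Ciomaga, Rodr\'iguez-Paredes and Topp \cite{CRT} treat $\sigma\in(0,2)$ without gradient terms and obtain the exponent $\sigma\alpha/(2+\alpha)$ for small $\alpha>0$. Both papers allow kernels that depend on a control and on the fast variable, which we do not. We know of no earlier rate for \eqref{eq}, or for an equation of order $\sigma\le1$ with a nonlinear gradient term.

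\smallskip
Section \ref{s2} contains the assumptions and Section \ref{s3} the comparison principle. In Section \ref{s4} we introduce the cell problems and prove a general error estimate. It is applied to $\sigma=1$, $\sigma<1$ and $\sigma>1$ in Sections \ref{s5}, \ref{s6} and \ref{s7}. The examples are in Section \ref{s8}. The Appendix contains an approximation lemma and the regularity results used for $\sigma=1$.

\section{Preliminaries}\label{s2}

\subsection{Assumptions and examples}
We write $X=(x,y)\in\R^{2N}$. Conditions \eqref{E}, \eqref{E1}, \eqref{H0}, \eqref{H1} and \eqref{H2} below are standing assumptions. On the diffusion we require
\begin{equation}\label{E}\tag{\textbf{E}}
0<a_0\le a\le a_0^{-1},\qquad k\ge0\text{ is bounded and measurable},\qquad \liminf_{z\to0}k(z)>0\ \text{ if }\sigma\ge1 .
\end{equation}
If $\sigma=1$ we also require
\begin{equation}\label{E1}\tag{\textbf{E1}}
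\lim_{z\to0}k(z)=C_{N,1},\qquad b_\e:=\int_{\e\le|z|<1}\frac{z\,k(z)}{|z|^{N+1}}\,dz\ \text{ has a limit $b\in\R^N$ as $\e\to0$.}
\end{equation}
In that case we put $\bar\omega(r)=\sup_{0<|z|\le r}|k(z)-C_{N,1}|$ and
\[
\varrho(\e)=|b_\e-b|+\int_1^\infty\bar\omega(\e r)\,r^{-2}dr .
\]
Then $\varrho(\e)\to0$, and $\varrho(\e)\le C\e^{1/2}$ if $\bar\omega(r)\le Cr^{1/2}$. The limit $b$ exists if $k$ is even or if $\int_0^1\bar\omega(r)r^{-1}dr<\infty$, which are the cases in \cite{BCT}.

Next, we assume that there are $m>1$, $b_0,C_0>0$ and moduli $\omega_1,\omega_2$ such that
\begin{gather}
\text{$a$ and $H$ are $\Z^N$-periodic in $y$, and $H(\cdot,0)$ is bounded,}\label{H0}\tag{\textbf{H0}}\\
\mu H(X,p/\mu)-H(X,p)\ge(1-\mu)(b_0|p|^m-C_0)\quad\text{for }\mu\in[1/2,1),\label{H1}\tag{\textbf{H1}}
\end{gather}
and, whenever $|p|,|p'|\le R$,
\begin{equation}\label{H2}\tag{\textbf{H2}}
\begin{gathered}
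|H(X,p)-H(X',p')|\le\omega_1(|X-X'|)(1+R^m)+\omega_2(|p-p'|)(1+R^{m-1}),\\
|a(X)-a(X')|\le\omega_1(|X-X'|),\qquad\text{with $\omega_2$ linear if $\sigma=1$.}
\end{gathered}
\end{equation}
An example is $H=g(X)|p|^m-f(X)$ with $f,g\in BUC$ periodic in $y$ and $\inf g>0$. We always take $u_0\in BUC(\R^N)$. We call $u_0$ \emph{regular} if $u_0\in W^{1,\infty}$ when $\sigma<1$, and $u_0\in W^{2,\infty}$ when $\sigma\ge1$. Rates are proved under the additional condition
\begin{equation}\label{L}\tag{\textbf{L}}
\text{$\omega_1$ and $\omega_2$ are linear, and $u_0$ is regular.}
\end{equation}
Constants $C$ may depend on the data and on $T$, but not on $\e$. The solutions are uniformly bounded, so it is enough to prove the estimates for small $\e$.

By \eqref{H0} and \eqref{H2}, $|H|\le C(1+|p|^m)$. By \eqref{H1}, $H(X,2p)\ge2H(X,p)+b_0|p|^m-C_0$. Iterating this inequality gives $H\ge-C(1+|p|)$, and one more application gives $H\ge C^{-1}|p|^m-C$.

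We write $Z=(x,t)$, $\nabla=(D,\partial_t)$, $P=(p,\tau)\in\R^{N+1}$, $\Theta_R=\R^N\times\{|P|\le R\}$, and
\[
G(X,P)=\frac{\tau+H(X,p)}{a(X)} .
\]
The equation in \eqref{eq} then reads $G(x,x/\e,\nabla u^\e)=\I u^\e$. We have $|G(X,P)-G(X',P)|\le C\omega_1(|X-X'|)(1+|\tau|+|p|^m)$. Together with \eqref{H1}, this gives $c_1,C_1>0$ such that
\begin{equation}\label{S}
\mu G(X,P/\mu)\ge G(X',P)+(1-\mu)\big(c_1|p|^m-C_1(1+|\tau|)\big)
\end{equation}
whenever $\mu\in[1/2,1)$ and $C_1\omega_1(|X-X'|)\le1-\mu$.

\subsection{Notion of solution}
Consider the problem
\begin{equation}\label{cau}
F(x,\nabla u)=\I u\quad\text{in }Q_T,\qquad u(\cdot,0)=u_0 .
\end{equation}
We call $F$ \emph{admissible} if it has the following properties.
\begin{itemize}
\item[(F1)] $a_0h\le F(x,p,\tau+h)-F(x,p,\tau)\le a_0^{-1}h$ for $h\ge0$.
\item[(F2)] $F$ is bounded and uniformly continuous on each $\Theta_R$.
\item[(F3)] There are $C_F>0$ and a modulus $\omega_F$ such that, if $\mu\in[1/2,1)$ and $\omega_F(|x-x'|)\le1-\mu$,
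\[
\mu F(x,P/\mu)\ge F(x',P)-C_F(1-\mu)(1+|\tau|).
\]
\end{itemize}
By \eqref{S}, $G(x,x/\e,P)$ is admissible for each $\e$.

Let $\I(u,p,Z)$ be the integral \eqref{op} for $u(\cdot,t)$ at $x$, with $p$ in place of the gradient. If $u$ is bounded, $\phi$ is $C^2$, and $u-\phi$ has a local maximum at $Z$, then $\I(u,D\phi(Z),Z)$ is defined in $[-\infty,\infty)$.

\begin{defi}\upshape
A bounded upper semicontinuous function $u$ is a subsolution of the equation in \eqref{cau} if $F(x,\nabla\phi(Z))\le\I(u,D\phi(Z),Z)$ for all such $\phi$ and $Z\in Q_T$. In particular the integral is finite. Supersolutions are defined symmetrically, and a solution is both.
\end{defi}

This is equivalent to the definition in \cite{BI,BCT}: let the radius at which the integral is split there tend to $0$. By (F1), the relation $F(x,p,-\mathcal H(x,p,l))=l$ defines a continuous function $\mathcal H$, decreasing in $l$. The equation in \eqref{cau} has the same sub- and supersolutions as $u_t+\mathcal H(x,Du,\I u)=0$.

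To localize maxima we use $\zeta(x,t)=\log(1+|x|^2)+(T-t)^{-1}$. It satisfies $\zeta,\zeta_t\ge0$ and $|D\zeta|\le1$. Also $|\I\zeta|\le C$, because $D^2\zeta$ is bounded and $|\zeta(x+z,t)-\zeta(x,t)|\le\log(2+2|z|^2)$.

\section{Comparison principle and Lipschitz estimates}\label{s3}

The results of this section apply to both \eqref{eq} and \eqref{eff}. As in \cite{BKLT}, we exploit superlinearity by multiplying the subsolution by $\mu<1$.

\begin{teo}\label{comp}
Let $F$ be admissible. Let $u$ and $v$ be a sub- and a supersolution, bounded and respectively upper and lower semicontinuous on $\R^N\times[0,T)$. If $u(\cdot,0)\le u_0\le v(\cdot,0)$ for some $u_0\in BUC(\R^N)$, then $u\le v$.
\end{teo}

\begin{proof}
Given $\nu>0$, choose $g\in C^2_b$ with $|g-u_0|\le\nu$. Choose $M$ such that $F(x,Dg+q,M)\ge|\I g|_\infty+1$ for $|q|\le1$. For small $\beta>0$, the maximum of $u-g-Mt-\beta\zeta$ cannot be attained at a positive time. Hence $u\le g+\nu+Mt$. A similar lower bound holds for $v$, so there is a modulus $\omega_0$ with
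\begin{equation}\label{init}
u(x,t)-v(x',s)\le\omega_0(|x-x'|+t+s).
\end{equation}

Suppose that $u-v-\lambda t$ takes a value $3d>0$ for some $\lambda>0$. Maximize
\[
\mu u(Z)-v(Z')-\lambda t-\frac{|x-x'|^2}{2\gamma}-\frac{(t-s)^2}{2\eta}-\beta\zeta(Z)-\beta\zeta(Z')
\]
over $Z=(x,t)$ and $Z'=(x',s)$. If $1-\mu$ and $\beta$ are small, the maximum is at least $2d$. At a maximum point we then have $u(Z)-v(Z')\ge d$ and $|x-x'|^2/\gamma+(t-s)^2/\eta\le C$. By \eqref{init} we can fix $\eta$ so that $t,s>0$ for all $\gamma\le\eta$.

Put $p=(x-x')/\gamma$ and $\tau=(t-s)/\eta$. Translating $x$ and $x'$ by the same vector and using maximality, we get
\[
\I(\mu u,p+\beta D\zeta(Z),Z)-\I(v,p-\beta D\zeta(Z'),Z')\le C\beta .
\]
The viscosity inequalities, (F1) and (F2) give
\[
a_0\lambda+\mu F(x,p/\mu,\tau/\mu)\le F(x',p,\tau)+o(1)
\]
as $\beta\to0$ with $\mu,\gamma$ fixed. Choose $\gamma$ so small that $\omega_F(|x-x'|)\le1-\mu$. Then (F3) yields $a_0\lambda\le C_F(1-\mu)(1+C\eta^{-1/2})$, which is false for $\mu$ close to $1$.
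\end{proof}

\begin{prop}\label{ex}
If $F$ is admissible, then \eqref{cau} has a unique bounded continuous solution $u$ for every $T$. The map $u_0\mapsto u$ is nonexpansive in the uniform norm. Moreover:
\begin{itemize}
\item[(i)] If $u_0$ is regular, then $|u_t|\le M$, where $M$ depends only on $a_0$, $\I$, $u_0$ and a bound for $|F(x,p,0)|$ on $\{|p|\le|Du_0|_\infty\}$.
\item[(ii)] Let $\tilde u$ solve \eqref{cau} with data $\tilde F,\tilde u_0$, and let $|\tilde u_t|\le M$. Suppose that, for some $\mu\in(0,1)$ and all $x,P$, we have $\mu\tilde F(x,P/\mu)\ge F(x,P)-C'(1-\mu)(1+|\tau|)$. Then
\[
\mu\tilde u-u\le\sup(\mu\tilde u_0-u_0)+a_0^{-1}C'(1-\mu)(1+M)t .
\]
\item[(iii)] If $u_0$ is regular and $\omega_F$ is linear, then $u$ is Lipschitz continuous in $\bar Q_T$.
\end{itemize}
\end{prop}

\begin{proof}
Existence follows from Perron's method with the barriers $g\pm(\nu+Mt)$ above. Uniqueness and nonexpansiveness follow from Theorem \ref{comp}.

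If $u_0$ is regular, its mollifications $g$ satisfy $|Dg|\le|Du_0|_\infty$ and $|\I g|\le C$. So $g\pm Mt$ are a super- and a subsolution with $M$ as in (i), and $|u-u_0|\le Mt$. Comparing $u$ with $u(\cdot,\cdot+h)\pm Mh$ proves (i).

For (ii), test functions for $\mu\tilde u$ have time derivative at most $M$ in absolute value. By (F1), $\mu\tilde u-a_0^{-1}C'(1-\mu)(1+M)t$ is a subsolution for $F$, and Theorem \ref{comp} applies.

For (iii), apply (ii) to $\tilde u=u(\cdot+h,\cdot)$ with small $h\in\R^N$ and $1-\mu=\omega_F(|h|)$.
\end{proof}

\section{The cell problems and a general error estimate}\label{s4}

A change of variables gives $\I[\psi(\cdot/\e)](\e y)=\e^{-\sigma}\I_\e\psi(y)$, where
\[
\I_\e\psi(y)=\int_{\R^N}\big[\psi(y+z)-\psi(y)-\chi(\e z)\langle D\psi(y),z\rangle\big]\frac{k(\e z)}{|z|^{N+\sigma}}\,dz .
\]
For $\theta=(x,p,\tau)$, we look for a constant $\bar G(\theta)$ and a function $\psi$ on $\T^N$ such that
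\begin{align}
G(x,y,p+D\psi,\tau)&=\bar G(\theta)&&\text{if }\sigma<1,\label{c0}\\
-\I_\e\psi+G(x,y,p,\tau)&=\bar G(\theta)&&\text{if }\sigma>1,\label{c2}\\
(-\Delta)^{1/2}\psi+\langle b,D\psi\rangle+G(x,y,p+D\psi,\tau)&=\bar G(\theta)&&\text{if }\sigma=1.\label{c1}
\end{align}
Multiplying by $a$ and setting $l=\bar G(\theta)$, one finds the cell problems of \cite{BCT} with ergodic constant $-\tau$. The only difference is that we keep $\I_\e$ in \eqref{c2}, which does not affect the constant. Thus $\bar G(x,p,-\bar H(x,p,l))=l$, and \eqref{eff} is problem \eqref{cau} with $F=\bar G$.

In Sections \ref{s5}--\ref{s7} we construct $\bar G$ and verify two properties.
\begin{itemize}
\item[(P1)] $|\bar G(x,P)|\le\max_y|G(x,y,P)|$, and $\bar G$ is uniformly continuous on each $\Theta_R$. Under \eqref{L} it is Lipschitz on each $\Theta_R$.
\item[(P2)] Let $G_1,G_2$ come from two pairs $(a,H)$, and let $\mu\in(0,1]$, $c\in\R$, $\theta_i=(x_i,p_i,\tau_i)$. If
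\[
\mu G_1(x_1,y,p_1+q/\mu,\tau_1)\ge G_2(x_2,y,p_2+q,\tau_2)+c\quad\text{for all }y,q,
\]
then $\mu\bar G_1(\theta_1)\ge\bar G_2(\theta_2)+c$.
\end{itemize}
We assume them in the rest of this section. Property (P2) transfers (F1) from $G$ to $\bar G$, and it turns \eqref{S} into (F3) with $\omega_F=C_1\omega_1$. Hence $\bar G$ is admissible. So \eqref{eff} has a unique bounded solution $u$, which is Lipschitz under \eqref{L}.

\begin{prop}\label{main}
Assume \eqref{L}, and let $R\ge1$ be a Lipschitz constant of $u$ in $\bar Q_{T+1}$. Let $0<\eta\le1/R$ and $\delta\ge0$. Suppose that for each $\theta=(\xi,\hat P)\in\Theta_R$ there is a $C_2$-Lipschitz function $W_\theta$ on $\R^N$ such that
\begin{gather}
|W_\theta|_\infty\le C_2\eta^2,\qquad |W_\theta-W_{\theta'}|_\infty\le C_2\eta^2|\theta-\theta'|,\label{W1}\\
-\delta\le G\big(\xi,x/\e,\hat P+(DW_\theta,0)\big)-\I W_\theta-\bar G(\theta)\le\delta\quad\text{in }\R^N,\label{W2}
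\end{gather}
the latter in the viscosity sense. Then $\|u^\e-u\|\le C(\eta+\delta)$, with $C$ depending only on the data, $T$ and $C_2$.
\end{prop}

\begin{proof}
Extend $u$ from $\bar Q_{T+1}$ to $\R^{N+1}$ so that it is independent of time for $s\le0$ and for $s\ge T+1$. Let $Z=(x,t)\in\R^N\times[0,T)$, $Z'=(x',s)\in\R^{N+1}$, $x''\in\R^N$ and $\theta=(\xi,\hat P)\in\Theta_R$. Put $P=(Z-Z')/\eta$ and
\[
\Phi=u^\e(Z)-u(Z')-W_\theta(x'')-\frac\eta2|P|^2-\frac\eta2|\theta-(x,P)|^2-\frac{|x-x''|^2}{2\gamma}-\lambda t-\beta\zeta(Z),
\]
where $\lambda>0$ and $\beta,\gamma\in(0,1)$. This function attains its maximum over all four variables, and we work at a maximum point.

\emph{Step 1: location of the maximum.} Set $S=2P-\hat P=(p_S,\tau_S)$ and $q=(x-x'')/\gamma$. Then $u$ is touched from below at $Z'$ by a smooth function with gradient $S$. Likewise $W_\theta$ is touched from below at $x''$ with gradient $q$. Thus $|S|\le R$ and $|q|\le C_2$. It follows that $|P|=|S+\hat P|/2\le R$, so $(x,P)$ is a competitor for $\theta$. By \eqref{W1}, $\frac\eta2|\theta-(x,P)|^2\le C_2\eta^2|\theta-(x,P)|$. Therefore
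\begin{equation}\label{loc}
|x-\xi|+|S-\hat P|+|Z-Z'|\le C\eta,\qquad|x-x''|\le C_2\gamma .
\end{equation}

\emph{Step 2: the viscosity inequalities.} Suppose that $t,s>0$, and note that $s\le t+R\eta<T+1$. With $p_1=p_S+q+\eta(x-\xi)+\beta D\zeta(Z)$ we have
\begin{align*}
a_0\lambda+G(x,x/\e,p_1,\tau_S)&\le\I(u^\e,p_1,Z),\\
\bar G(x',S)&\ge\I(u,p_S,Z'),\\
G\big(\xi,x''/\e,\hat P+(q,0)\big)-\bar G(\theta)+\delta&\ge\I(W_\theta,q,x'').
\end{align*}
Let $\Delta_z$ denote the increment under a spatial translation by $z$. Translating $x,x',x''$ together does not change $P$. For $|z|<1$ we make this translation with $\theta$ fixed. For $|z|\ge1$ we translate $\xi$ as well and use the first bound in \eqref{W1}. Maximality gives
\[
\Delta_zu^\e(Z)-\Delta_zu(Z')-\Delta_zW_\theta(x'')\le\beta\Delta_z\zeta(Z)+
\begin{cases}\eta\langle x-\xi,z\rangle+\frac\eta2|z|^2,&|z|<1,\\ 2C_2\eta^2,&|z|\ge1.\end{cases}
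\]
If $\sigma\ge1$ the linear term is cancelled by the compensators, and if $\sigma<1$ it is integrable. Hence
\[
\I(u^\e,p_1,Z)-\I(u,p_S,Z')-\I(W_\theta,q,x'')\le C(\eta+\beta).
\]
All gradients above are bounded by $C$, and $G,\bar G$ are Lipschitz for bounded gradients. Combining these inequalities with \eqref{loc}, we find
\[
a_0\lambda\le C(\eta+\beta+\gamma/\e)+\delta .
\]
This is false if $\lambda$ is a large multiple of $\eta+\delta$ and $\beta,\gamma$ are small.

\emph{Step 3: conclusion.} With this choice, $t=0$ or $s\le0$, and so $t\le R\eta$. By Proposition \ref{ex}(i), $|u^\e-u_0|\le Mt$ with $M$ independent of $\e$. Hence $\max\Phi\le C\eta$. Evaluate $\Phi$ at an arbitrary $Z$, with $Z'=Z$, $x''=x$ and $\theta=(x,0)$, and let $\beta\to0$. This gives $u^\e-u\le C(\eta+\delta)$.

Of $G$ and $\bar G$ we used only (F1) and the Lipschitz bounds. So the same argument applies to $-u^\e$, $-u$, $-W_{(\xi,-\hat P)}$, $-G(X,-P)$ and $-\bar G(x,-P)$, and it gives the opposite inequality.
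\end{proof}

The next result removes \eqref{L} from the qualitative statements.

\begin{prop}\label{qual}
Fix $\I$. If $\|u^\e-u\|\to0$ for all data satisfying \eqref{L}, then $\|u^\e-u\|\to0$ for all data satisfying the standing assumptions.
\end{prop}

\begin{proof}
By nonexpansiveness we may assume that $u_0$ is regular. Let $G_n$ be the approximations of Lemma \ref{moll}, with solutions $u_n^\e$ and $u_n$. Fix $\mu\in[1/2,1)$. By \eqref{S}, for all large $n$,
\[
\mu G_n(X,P/\mu)\ge G(X,P)-(C_1+1)(1-\mu)(1+|\tau|),
\]
and the same holds with $G$ and $G_n$ exchanged. By (P2), both inequalities hold for $\bar G_n$ and $\bar G$. By (P1) and Proposition \ref{ex}(i), the functions $u^\e,u_n^\e,u,u_n$ are bounded and Lipschitz in time, uniformly in $\e$ and $n$. Proposition \ref{ex}(ii) now gives
\[
\|u^\e-u^\e_n\|+\|u-u_n\|\le C(1-\mu),
\]
with $C$ independent of $\e,n,\mu$. Thus $\limsup_{\e\to0}\|u^\e-u\|\le C(1-\mu)$, and we let $\mu\to1$.
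\end{proof}

\section{Rates of homogenization for $\sigma=1$}\label{s5}

Let $Y=[-1/2,1/2]^N$, and fix $\kappa>0$ such that $C_{N,1}|z|^{-N-1}\ge\kappa$ on $Y$. Let $\J$ be the operator of the form \eqref{op} with the nonnegative kernel $C_{N,1}|z|^{-N-1}-\kappa\mathbf 1_Y(z)$, minus the drift $\langle b,D\rangle$. Since $Y$ is symmetric, every periodic $w$ satisfies
\begin{equation}\label{doe}
(-\Delta)^{1/2}w+\langle b,Dw\rangle=\kappa w-\J w-\kappa\int_{\T^N}w .
\end{equation}
This leads to the equation
\begin{equation}\label{disc}
\kappa w-\J w+G(x,y,p+Dw,\tau)=0\quad\text{in }\T^N .
\end{equation}

\begin{prop}[Cell problem]\label{cell1}
For each $\theta=(x,P)$, equation \eqref{disc} has a unique solution $w_\theta$. Problem \eqref{c1} is solvable exactly for $\bar G(\theta)=-\kappa\int w_\theta$, and its solutions are $w_\theta+\mathrm{const}$. For $\theta,\theta'\in\Theta_R$,
\begin{equation}\label{wmod}
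|w_\theta(y)-w_{\theta'}(y')|\le C_R\big(\omega_1(|(x,y)-(x',y')|)+|P-P'|\big).
\end{equation}
Properties {\rm(P1)} and {\rm(P2)} hold. Under \eqref{L}, the functions $w_\theta$, $\theta\in\Theta_R$, are bounded in $C^{1,\alpha}(\T^N)$ for some $\alpha=\alpha(R)\in(0,1)$.
\end{prop}

\begin{proof}
Let $|P|,|P'|\le R$, $\mu\in[1/2,1)$ and $C_1\omega_1(|X-X'|)+|P-P'|\le1-\mu$. We claim that
\begin{equation}\label{key}
\mu G(X,p+q/\mu,\tau)\ge G(X',p'+q,\tau')-C_R(1-\mu)\quad\text{for all }q\in\R^N .
\end{equation}
By \eqref{S}, the left side is at least $G(X',\mu p+q,\mu\tau)+(1-\mu)(c_1|\mu p+q|^m-C_R)$. Since $\omega_2$ is linear, replacing $\mu P$ by $P'$ in the first term costs at most $C_R(1-\mu)(1+|q|^{m-1})$. Young's inequality gives \eqref{key}.

Let $w_1,w_2$ be a periodic sub- and supersolution of \eqref{disc}. At a maximum of $\mu w_1(y)-w_2(y')-|y-y'|^2/(2\gamma)$, the value of $\J$ on $\mu w_1$ is at most its value on $w_2$. For small $\gamma$, \eqref{key} gives $\kappa\max(\mu w_1-w_2)\le C_R(1-\mu)$. Hence $w_1\le w_2$. Perron's method now gives a unique solution, and $\kappa|w_\theta|\le\max_y|G(x,y,P)|$.

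By \eqref{doe}, $w_\theta$ solves \eqref{c1}. Conversely, let $\psi$ solve \eqref{c1} with right side $l$, and normalize it by $\kappa\int\psi=-l$. Then $\psi$ solves \eqref{disc}, so $\psi=w_\theta$.

For \eqref{wmod}, take $1-\mu=C_1\omega_1(|(x,y)-(x',y')|)+|P-P'|$. We may assume that this is at most $1/2$. By \eqref{key}, $\mu w_\theta(\cdot+y-y')-C_R(1-\mu)/\kappa$ is a subsolution of the equation for $w_{\theta'}$. This proves \eqref{wmod}, and (P1) follows.

In the situation of (P2), let $w^1,w^2$ be the two solutions of \eqref{disc}. Then $\mu w^1+c/\kappa$ is a subsolution of the equation for $w^2$. So it lies below $w^2$, and integration gives (P2).

Under \eqref{L}, $w_\theta$ is Lipschitz by \eqref{wmod}. The last assertion follows from Lemma \ref{c1a}, applied to $F(y,q,\tau')=\tau'+\langle b,q\rangle+G(x,y,p+q,\tau)-\bar G(\theta)$.
\end{proof}

We call the data \emph{smooth} if $a$, $H$, $u_0$ are $C^\infty$ and each of their derivatives is bounded, in the case of $H$ for bounded $p$.

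\begin{teo}[Homogenization]\label{crit}
Let $\sigma=1$.
\begin{itemize}
\item[(i)] For every $u_0\in BUC(\R^N)$, $\|u^\e-u\|\to0$.
\item[(ii)] Under \eqref{L}, $\|u^\e-u\|\le C(\e^{1/2}+\varrho(\e))$.
\item[(iii)] If in addition $\I=-(-\Delta)^{1/2}$ and the data are smooth, then $\|u^\e-u\|\le C\e$.
\end{itemize}
\end{teo}

\begin{proof}
Assume \eqref{L}. For $w=w_\theta$ we have
\begin{multline*}
\I_\e w+(-\Delta)^{1/2}w+\langle b,Dw\rangle\\
=\langle b-b_\e,Dw\rangle+\int\big[w(y+z)-w(y)-\chi(z)\langle Dw(y),z\rangle\big]\frac{k(\e z)-C_{N,1}}{|z|^{N+1}}\,dz .
\end{multline*}
By the $C^{1,\alpha}$ bound, the bracket is $O(\min\{|z|^{1+\alpha},1\})$. Since $\bar\omega(\e)\le\varrho(\e)$, the right side is $O(\varrho(\e))$. So $W_\theta=\e w_\theta(\cdot/\e)$ satisfies the hypotheses of Proposition \ref{main} with $\eta=\e^{1/2}$ and $\delta=C\varrho(\e)$. This proves (ii), and (i) follows from Proposition \ref{qual}.

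For (iii), let $\Psi(Z,y)=w_\theta(y)-\int w_\theta$ with $\theta=(x,\nabla u(Z))$. By Lemma \ref{smooth}, $Z\mapsto\Psi(Z,\cdot)$ is a smooth map into $C^{1,\alpha}(\T^N)$ with bounded derivatives. Put $v=u+\e\Psi(Z,x/\e)$. At $y=x/\e$ we have $\nabla v=\nabla u+(D_y\Psi,0)+O(\e)$ and
\begin{gather*}
\I v=\I u-(-\Delta_y)^{1/2}\Psi+\e\,C_{N,1}E,\\
E=\mathrm{p.v.}\int\frac{\Psi(x+z,t,y+z/\e)-\Psi(x,t,y+z/\e)}{|z|^{N+1}}\,dz .
\end{gather*}
We claim that $E$ is bounded. The function $g=D_x\Psi(Z,\cdot)$ is periodic and Lipschitz, and has mean zero. Taylor's formula for $|z|<1$ and a rescaling give
\[
E=\mathrm{p.v.}\int_{|z|<1/\e}\frac{\langle g(y+z),z\rangle}{|z|^{N+1}}\,dz+O(1).
\]
A fixed ball around the origin contributes $O(1)$, because $g$ is Lipschitz. Outside that ball, a full lattice cube at distance $j$ contributes $O(j^{-N-1})$, because $g$ has mean zero. These terms are summable. The $O(\e^{1-N})$ cubes meeting $\{|z|=1/\e\}$ contribute $O(\e^N)$ each. The claim follows.

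By \eqref{c1} and the effective equation, $G(x,x/\e,\nabla v)-\I v=O(\e)$ pointwise. Theorem \ref{comp}, applied to $v\pm C\e(1+t)$, gives (iii).
\end{proof}

\section{Rates of homogenization for $\sigma<1$}\label{s6}

Now \eqref{c0} is a first order problem. We will use that, for bounded Lipschitz $g$, the function $\I g$ is continuous and
\begin{equation}\label{interp}
|\I g|\le C\int\min\{|Dg|_\infty|z|,\operatorname{osc}g\}\,|z|^{-N-\sigma}dz\le C(\operatorname{osc}g)^{1-\sigma}|Dg|_\infty^\sigma .
\end{equation}

\begin{prop}[Cell problem]\label{cell0}
Problem \eqref{c0} is solvable for a unique constant $\bar G(\theta)$, and {\rm(P1)}, {\rm(P2)} hold. For $\kappa\in(0,1)$ and $\theta\in\Theta_R$, the periodic solution $w^\kappa_\theta$ of $\kappa w+G(x,y,p+Dw,\tau)=0$ satisfies
\[
|Dw^\kappa_\theta|\le C_R,\qquad|\kappa w_\theta^\kappa+\bar G(\theta)|\le C_R\kappa .
\]
Under \eqref{L} it also satisfies $\kappa|w^\kappa_\theta-w^\kappa_{\theta'}|\le C_R|\theta-\theta'|$ on $\Theta_R$.
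\end{prop}

\begin{proof}
These facts are classical \cite{LPV,CDI}. Comparison with constants gives $\kappa|w^\kappa_\theta|\le\max_y|G(x,y,P)|$, and coercivity gives the gradient bound. Letting $\kappa\to0$ solves \eqref{c0}. By comparison, $-\bar G(\theta)$ lies between the minimum and the maximum of $\kappa w_\theta^\kappa$, and
\[
\kappa|w_\theta^\kappa-w_{\theta'}^\kappa|\le\sup_{y,\,|q|\le C_R}|G(x,y,p+q,\tau)-G(x',y,p'+q,\tau')| .
\]
This gives the estimates and (P1). Property (P2) follows as in Proposition \ref{cell1}, on letting $\kappa\to0$.
\end{proof}

In the convex case we use the theorem of Tran and Yu \cite{TY} in the following form. Let $\mathcal H\in C(\T^d\times\R^d)$ be convex and coercive in the second variable, with effective Hamiltonian $\overline{\mathcal H}$, and let $g$ be Lipschitz. Then the Lipschitz solutions of $V^\e_r+\mathcal H(Z/\e,\nabla V^\e)=0$ and $V_r+\overline{\mathcal H}(\nabla V)=0$ with initial datum $g$ satisfy
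\begin{equation}\label{TY}
|V^\e-V|\le C\e\quad\text{in }\R^d\times[0,\infty).
\end{equation}
The constant depends only on $d$, $|\nabla g|_\infty$ and upper and lower growth bounds for $\mathcal H$. This uniformity is also used in \cite{HJ}. By finite speed of propagation, $g$ need not be bounded.

\begin{teo}[Homogenization]\label{sub}
Let $\sigma<1$.
\begin{itemize}
\item[(i)] For every $u_0\in BUC(\R^N)$, $\|u^\e-u\|\to0$.
\item[(ii)] Under \eqref{L}, $\|u^\e-u\|\le C(\e^{1/3}+\e^{1-\sigma})$.
\item[(iii)] If in addition $H$ is convex in $p$, then $\|u^\e-u\|\le C(\e^{1/2}+\e^{1-\sigma})$.
\end{itemize}
\end{teo}

\begin{proof}
Assume \eqref{L}, and let $W_\theta=\e w^\kappa_\theta(\cdot/\e)$ with $\kappa=\e^{1/3}$. Its gradient is bounded and its oscillation is $O(\e)$, so $|\I W_\theta|\le C\e^{1-\sigma}$ by \eqref{interp}. Proposition \ref{main} applies with $\eta=\e^{1/3}$ and $\delta=C(\e^{1/3}+\e^{1-\sigma})$. This proves (ii), and (i) follows from Proposition \ref{qual}.

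We turn to (iii). Put $h=\e^{1/2}$. Extend $u$ to $\R^{N+1}$ as in Proposition \ref{main}, and let $R-1$ be its Lipschitz constant.

\emph{Step 1: the penalization.} For $\xi\in\R^N$ let
\[
G_\xi(y,P)=G(\xi,y,P)+(|\tau|-R)_+^2 .
\]
We regard $G_\xi$ as a Hamiltonian on $\T^{N+1}\times\R^{N+1}$. It is convex and coercive, with growth bounds independent of $\xi$. Its effective Hamiltonian is $\bar G(\xi,P)+(|\tau|-R)_+^2$. In particular $\bar G(\xi,\cdot)$ is convex on $\{|P|\le R\}$. For $\ell\ge0$ and $Z\in\R^{N+1}$ define, by Hopf's formula,
\[
\phi^\xi_\ell(Z)=\max_{|P|\le R}\{\langle P,Z\rangle-\ell\,\bar G(\xi,P)\}.
\]
This function is $R$-Lipschitz in $Z$, and
\begin{gather}
\big|\phi_\ell^\xi(Z)-R|Z|\big|\le C\ell,\qquad|\phi_\ell^\xi-\phi_\ell^{\xi'}|\le C\ell\min\{|\xi-\xi'|,1\},\label{f1}\\
\phi^\xi_\ell(Z)+\phi^\xi_{\ell'}(Z')\ge\phi^\xi_{\ell+\ell'}(Z+Z'),\quad\text{with equality if }Z/\ell=Z'/\ell' .\label{f2}
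\end{gather}
It is convex in $(Z,\ell)$. For $\ell>0$, the set of maximizers $P$ is convex and $\bar G(\xi,\cdot)$ is affine on it. So every sub- or supergradient in $(Z,\ell)$ has the form $(P,-\bar G(\xi,P))$. Consequently, for $c\in\R^{N+1}$, both $\phi^\xi_{h+r}(Z-c)$ and $-\phi^\xi_{h-r}(c-Z)$ solve $V_r+\bar G(\xi,\nabla V)=0$ for $0<r<h$.

Let $V_{\xi,c}(Z,r)$ solve
\begin{equation}\label{V}
V_r+G_\xi(x/\e,\nabla V)=0,\qquad V(\cdot,0)=\phi^\xi_h(\cdot-c).
\end{equation}
It is Lipschitz in $(Z,r)$, uniformly in $\e,\xi,c$, and by comparison it is continuous in $(\xi,c)$. Since $G_\xi$ does not depend on $t$, we have $|\partial_tV_{\xi,c}|\le R$. So $G_\xi$ may be replaced by $G(\xi,\cdot,\cdot)$ in \eqref{V}. By \eqref{TY},
\begin{equation}\label{Vphi}
|V_{\xi,c}(Z,r)-\phi^\xi_{h+r}(Z-c)|\le C_3\e\quad\text{for }0\le r\le h .
\end{equation}

\emph{Step 2: location of the maximum.} Let $Z=(x,t)\in\R^N\times[0,T)$, $Z'=(x',s)\in\R^{N+1}$, $\xi\in\R^N$, $c\in\R^{N+1}$ and $r\in[0,h]$. Put
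\begin{align*}
U&=u^\e(Z)-u(Z')-\tfrac12|x-\xi|^2-\lambda t-\beta\zeta(Z),\\
\Phi&=U-V_{\xi,c}(Z,r)-\phi^\xi_{h-r}(c-Z')+9C_3\,r(h-r),\\
\Phi_0&=U-\phi^\xi_{2h}(Z-Z').
\end{align*}
By \eqref{f1} and \eqref{Vphi}, $\Phi$ attains its maximum. By \eqref{f2} and \eqref{Vphi},
\[
\Phi\le\Phi_0+9C_3r(h-r)+C_3\e
\]
everywhere, while $\Phi\ge\Phi_0+\frac54C_3\e$ for $r=h/2$ and $c=Z'+(Z-Z')/4$. Hence a maximum point of $\Phi$ has $0<r<h$, and $(Z,Z',\xi)$ maximizes $\Phi_0$ up to $2C_3\e$. In $\Phi_0$ we compare with the choice $Z'=Z$, and separately with the choice $\xi=x$. By \eqref{f1}, this gives
\[
|Z-Z'|+|x-\xi|\le Ch .
\]

\emph{Step 3: the nonlocal terms.} For $|z|\le\e$, translate $x,x'$ by $z$ in $\Phi$. For $|z|>\e$, translate $x,x',\xi$ by $z$ in $\Phi_0$. We obtain
\[
\Delta_zu^\e(Z)-\Delta_zu(Z')\le\beta\Delta_z\zeta(Z)+C\min\{|z|,\e\}+Ch\min\{|z|,1\}.
\]
By Proposition \ref{ex}(iii), $u^\e$ is Lipschitz for each fixed $\e$. Thus $\I u^\e$ and $\I u$ are continuous functions, and
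\begin{equation}\label{nl}
\I u^\e(Z)-\I u(Z')\le C(h+\e^{1-\sigma}+\beta).
\end{equation}

\emph{Step 4: conclusion.} Suppose that $t,s>0$, and freeze $\xi$ and $c$. The four nonsmooth terms of $\Phi$ are, up to sign, Lipschitz solutions of first order equations with continuous coefficients. We apply the usual doubling argument. That is, we make the maximum strict, give each term its own copy of its variables, penalize the differences quadratically, and pass to the limit. This yields $S_1,S_2\in\R^{N+1}$ and $\rho_1,\rho_2\in\R$ with $|S_1|+|S_2|\le C$, $\rho_1-\rho_2=9C_3(h-2r)$, and
\begin{align*}
G\big(x,x/\e,S_1+(x-\xi,\lambda)+\beta\nabla\zeta(Z)\big)&\le\I u^\e(Z),&\rho_1+G(\xi,x/\e,S_1)&\ge0,\\
\bar G(x',S_2)&\ge\I u(Z'),&\rho_2+\bar G(\xi,S_2)&\le0 .
\end{align*}
Together with \eqref{nl}, these give $a_0\lambda\le C(h+\e^{1-\sigma}+\beta)$. This is false if $\lambda$ is a large multiple of $h+\e^{1-\sigma}$ and $\beta$ is small.

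With this choice $t=0$ or $s\le0$. So $t\le Ch$, and $\sup\Phi_0\le\max\Phi\le Ch$. Taking $Z'=Z$, $\xi=x$ and $\beta\to0$ gives $u^\e-u\le C(h+\e^{1-\sigma})$.

For the opposite bound, let $\tilde V_{\xi,c}$ solve the equation in \eqref{V} with datum $-\phi_h^\xi(c-\cdot)$. By \eqref{TY}, it is within $C_3\e$ of $-\phi^\xi_{h-r}(c-Z)$. Repeat Steps 2--4 with the four nonsmooth terms of $\Phi$ replaced by
\[
u(Z')-u^\e(Z)-\phi^\xi_{h+r}(Z'-c)+\tilde V_{\xi,c}(Z,r),
\]
and with $\phi^\xi_{2h}(Z'-Z)$ in $\Phi_0$.
\end{proof}

\section{Rates of homogenization for $\sigma>1$}\label{s7}

\begin{prop}[Cell problem]\label{cell2}
Let $\bar G(x,P)=\int_{\T^N}G(x,y,P)\,dy$. Then {\rm(P1)} and {\rm(P2)} hold. For small $\e$, problem \eqref{c2} has a solution $w_\theta$. Under \eqref{L}, the map $(\theta,y)\mapsto w_\theta(y)$ is bounded and Lipschitz on $\Theta_R\times\T^N$, uniformly in $\e$.
\end{prop}

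\begin{proof}
Property (P1) is clear. For (P2), take $q=0$ and integrate in $y$.

By \eqref{E}, there is $\kappa>0$ such that $k(\e z)|z|^{-N-\sigma}\ge\kappa$ on $Y$ for all small $\e$. As in \eqref{doe}, $-\I_\e w=\kappa w-\J_\e w-\kappa\int w$, where $\J_\e$ has a nonnegative kernel. The symbol of $\kappa-\J_\e$ has real part at least $\kappa$. So for smooth periodic $f$, Fourier series give a smooth solution of $\kappa w-\J_\e w=f$. It satisfies $\kappa\int w=\int f$ and, by the maximum principle, $\kappa|w|_\infty\le|f|_\infty$.

By stability of viscosity solutions, $f\mapsto w$ extends to a linear operator on $C(\T^N)$ with the same properties. It commutes with translations. Applying it to $f=-G(x,\cdot,P)$ gives $w_\theta$ and the stated bounds.
\end{proof}

In terms of \eqref{eff}, this means
\[
\bar H(x,p,l)=\Big(\int_{\T^N}\frac{dy}{a(x,y)}\Big)^{-1}\Big(-l+\int_{\T^N}\frac{H(x,y,p)}{a(x,y)}\,dy\Big).
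\]

\begin{teo}[Homogenization]\label{super}
Let $\sigma>1$. For every $u_0\in BUC(\R^N)$, $\|u^\e-u\|\to0$. Under \eqref{L}, $\|u^\e-u\|\le C\e^{\sigma-1}$.
\end{teo}

\begin{proof}
Assume \eqref{L}, and let $W_\theta=\e^\sigma w_\theta(\cdot/\e)$. Then \eqref{W1} holds with $\eta=\e^{\sigma/2}$. Since $|DW_\theta|\le C\e^{\sigma-1}$, equation \eqref{c2} gives \eqref{W2} with $\delta=C\e^{\sigma-1}$. As $\sigma/2>\sigma-1$, Proposition \ref{main} gives the rate. The first assertion follows from Proposition \ref{qual}.
\end{proof}

\section{Optimality}\label{s8}

In this section $a\equiv1$, so the effective equation has the form $u_t-\I u+\bar H_0(x,Du)=0$. The Hamiltonians are uniformly convex, and the data satisfy \eqref{H0}--\eqref{H2} and \eqref{L} with $m=2$. The lower bounds hold for each $T>0$, with a constant $c_T>0$, for all small $\e$.

\begin{prop}
Let $\I=-(-\Delta)^{\sigma/2}$, $u_0=0$, and
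\[
H(y,p)=|p|^2+p_1\sin2\pi y_1-V(y),\qquad V(y)=1-\cos2\pi y_1 .
\]
Then $\|u^\e-u\|\ge c_T\e^{|1-\sigma|}$ if $\sigma\ne1$, and $\|u^\e-u\|\ge c_T\e$ if $\sigma=1$.
\end{prop}

\begin{proof}
We have $u=-\bar H_0(0)t$. Put $\nu=(2\pi)^\sigma\e^{1-\sigma}$.

Let $\sigma<1$. Then $0=\min_pH(0,p)\le\bar H_0(0)\le\max_yH(y,0)=0$, so $u=0$. Let $v=\alpha\nu t+\alpha\e(V(x/\e)-2)$ with $\alpha=1/30$. Since $\sin^22\pi y_1\le2V$ and $\nu\le2\pi$,
\[
v_t-\I v+H(x/\e,Dv)\le(\alpha\nu+8\pi^2\alpha^2+4\pi\alpha-1)V(x/\e)\le0 .
\]
As $v(\cdot,0)\le0$, comparison gives $u^\e\ge\alpha\nu t-2\alpha\e$.

Let $\sigma>1$. Then $u=t$. Let
\[
v=\Big(1-\frac\pi\nu\Big)t-\frac\e\nu\cos\frac{2\pi x_1}\e+\frac{\pi\e}{2^\sigma\nu^2}\cos\frac{4\pi x_1}\e .
\]
Using $2\sin^22\pi y_1=1-\cos4\pi y_1$, we find $v_t-\I v+H(x/\e,Dv)=O(\nu^{-2})$. By comparison, $u^\e-u=-\pi t/\nu+O(\nu^{-2}+\e\nu^{-1})$.

Let $\sigma=1$. By scaling, $(u^\e-u)(Z)=\e(u^1-u)(Z/\e)$. The function $u$ does not solve \eqref{eq}, because $V$ is not constant. Hence $u^1-u$ does not vanish identically in $Q_T$, and the bound follows.
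\end{proof}

The next example comes from a control problem with two channels of opposite drift. To stay within distance $h$ of $\{x_1=0\}$ one must switch channel about $1/h$ times, at cost about $\e$ each time. The total cost $h+\e/h$ is at least of order $\e^{1/2}$. The proof uses an explicit subsolution.

\begin{prop}
Let $N\ge2$, $\sigma<1/2$, $\I=-(-\Delta)^{\sigma/2}$, $u_0=-\cos x_1$, and
\[
H(x,y,p)=|p|^2+p_1\cos2\pi y_2-\sin^22\pi y_2-f(x),\qquad f(x)=\sin^2x_1+|\sin x_1|-\cos x_1 .
\]
Then $\|u^\e-u\|\ge c_T\e^{1/2}$.
\end{prop}

\begin{proof}
Let $p=p_1e_1$. By uniqueness, the functions $w^\kappa_\theta$ depend only on $y_2$, so $H(x,y,p+Dw_\theta^\kappa)\ge H(x,y,p)$ a.e. It follows that
\[
\bar H_0(x,p)=\max_yH(x,y,p)=p_1^2+|p_1|-f(x).
\]
Since $-\I u_0=u_0$, the effective solution is $u=u_0$.

Put $h=\e^{1/2}$, $\alpha=1/10$, $c=\cos(2\pi x_2/\e)$, $s=\sin(2\pi x_2/\e)$, and
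\[
\rho=x_1+hc,\qquad v=\alpha h\,(t/8-|\rho|)_+ .
\]
We claim that $u_0+v$ is a subsolution of \eqref{eq} for $t<t_0$, with $t_0>0$ independent of $\e$. Then $u^\e-u\ge v$ there, and evaluating on $\{\rho=0\}$ proves the proposition.

Since $H$ is convex and $\I v$ is continuous, it suffices to check that almost everywhere
\begin{equation}\label{goal}
v_t-\I v+|Dv|^2+(2\sin x_1+c)v_{x_1}\le|\sin x_1|-c\sin x_1+s^2 .
\end{equation}
Where $|\rho|>t/8$, the left side is $-\I v\le0$, so \eqref{goal} holds.

Let $0<|\rho|<t/8$ and $\varsigma=\operatorname{sign}\rho$. Then $|x_1|\le t_0/8+h$, and
\[
v_t=\alpha h/8,\qquad v_{x_1}=-\alpha h\varsigma,\qquad v_{x_2}^2=4\pi^2\alpha^2s^2\le s^2/2 .
\]
Let $v_0=\alpha h(t/8-|x_1|)_+$, so that $|v-v_0|\le\alpha\e$. Applying \eqref{interp} to $v_0$ and to $v-v_0$ gives
\[
|\I v|\le C\alpha h\big(t_0^{1-\sigma}+\e^{1/2-\sigma}\big).
\]
For small $t_0$ and $\e$ we therefore have $v_t-\I v+v_{x_1}^2+2v_{x_1}\sin x_1\le\alpha h/2$. It remains to show that
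\[
\alpha h\,(1/2-\varsigma c)\le|\sin x_1|-c\sin x_1+s^2/2 .
\]
The left side is at most $3\alpha h/2$. If $\varsigma c\ge1/2$, it is nonpositive. If $|c|<1/2$, the right side is at least $3/8$. If $\varsigma c\le-1/2$, then $\varsigma x_1=|\rho|-h\varsigma c\ge h/2$. In that case $c\sin x_1\le0$ and $|\sin x_1|\ge h/4>3\alpha h/2$. This proves \eqref{goal}.
\end{proof}

Finally, if $b_\e$ is bounded, its convergence in \eqref{E1} is necessary for Theorem \ref{crit}(i).

\begin{prop}
Let $\sigma=1$, and let $k$ satisfy \eqref{E} and $\lim_{z\to0}k(z)=C_{N,1}$. Suppose that $b_\e$ has two distinct cluster points $b,b'\in\R^N$ as $\e\to0$. Then, for $u_0=0$ and some smooth $H$, the family $u^\e$ has no limit.
\end{prop}

\begin{proof}
Choose $j$ with $d_0:=b'_j-b_j\ne0$, and let $H=|p|^2-\langle b,p\rangle+\lambda\cos2\pi y_j$. For $d\in\R$, let $c(d)$ be the constant for which
\[
L_d\psi+(\psi')^2+\lambda\cos2\pi y=c(d),\qquad L_d\psi:=(-\Delta)^{1/2}\psi+d\psi',
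\]
is solvable on $\T$. The proof of Theorem \ref{crit}(ii) applies along subsequences. It shows that $u^\e\to-c(0)t$ when $b_\e\to b$, and that $u^\e\to-c(d_0)t$ when $b_\e\to b'$.

Let $\psi_1,\psi_2$ be trigonometric polynomials with $L_d\psi_1=-\cos2\pi y$ and $L_d\psi_2=\int(\psi_1')^2-(\psi_1')^2$. Testing the equation at the maximum and the minimum of $\psi-\lambda\psi_1-\lambda^2\psi_2$ gives
\[
c(d)=\lambda^2\int_\T(\psi_1')^2+O(\lambda^3)=\frac{\lambda^2}{2(1+d^2)}+O(\lambda^3).
\]
Hence $c(0)\ne c(d_0)$ for small $\lambda>0$.
\end{proof}

Such kernels exist. Take
\[
k(z)=C_{N,1}\Big(1+\frac{z_1}{|z|}\,\frac{\cos(\log\log(1/|z|))}{\log(1/|z|)}\Big)\quad\text{for }|z|<1/e,
\]
and $k=C_{N,1}$ elsewhere. Then $b_\e$ is a fixed positive multiple of $\sin(\log\log(1/\e))\,e_1$.

\section{Appendix}

We begin with the approximation used in Proposition \ref{qual}.

\begin{lema}\label{moll}
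There are $a_n,H_n$ satisfying the standing assumptions, with the same $a_0$ and with linear moduli, such that $|G_n-G|\le\delta_n(1+|\tau|+|p|^m)$ and $\delta_n\to0$.
\end{lema}

\begin{proof}
Let $a_n$ and $H'$ be the mollifications of $a$ and $H$ in $X$ at scale $1/n$. Then $H'$ satisfies \eqref{H0}--\eqref{H2} with a linear $\omega_1$. Let $H^s$ be the mollification of $H'$ in $p$ at scale $s\le1$, and put $H_n=H^{1/n}$. The bound on $G_n-G$ follows from \eqref{H2}.

The derivatives of the mollifier in $s$ and in $p$ have mean zero. So \eqref{H2} gives $|\partial_sH^s|+|D_pH^s|\le Cs^{-1}(1+|p|^{m-1})$, and the moduli of $H_n$ are linear. Averaging \eqref{H1} gives
\[
\mu H^s(X,p/\mu)\ge H^{\mu s}(X,p)+(1-\mu)\big(b_0(|p|-1)_+^m-C_0\big).
\]
For $\mu\ge1/2$ we have $|H^{\mu s}-H^s|\le C(1-\mu)(1+|p|^{m-1})$. By Young's inequality, $H_n$ satisfies \eqref{H1} with new constants.
\end{proof}

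In the rest of the Appendix $\Lambda=(-\Delta)^{1/2}$, and $|\cdot|_\gamma$ is the norm of $C^\gamma(\R^N)$. Let $\mathcal M^\pm$ be the extremal operators over the even kernels between $a_0C_{N,1}|z|^{-N-1}$ and $a_0^{-1}C_{N,1}|z|^{-N-1}$. We use the following H\"older estimate. It is due to Silvestre \cite[Theorem 6.1]{Si}; for the version with a right-hand side see \cite{CLD,SS}. If $v$ is bounded and continuous and satisfies
\begin{equation}\label{pucci}
v_t-K|Dv|-\mathcal M^+v\le K,\qquad v_t+K|Dv|-\mathcal M^-v\ge-K
\end{equation}
in the viscosity sense in $\R^N\times(t_0-1,t_0+1)$, then $|v(\cdot,t_0)|_\alpha\le C(|v|_\infty+1)$. Here $\alpha\in(0,1)$ and $C$ depend only on $N,a_0,K$.

\begin{lema}\label{c1a}
Let $F$ satisfy {\rm(F1)} and be Lipschitz on $\Theta_R$. Let $u$ be a bounded $R$-Lipschitz solution of $F(x,\nabla u)+\Lambda u=0$ in $Q_{T+1}$. Suppose that $u$ is independent of $t$, or that $u(\cdot,0)\in C_b^3$. Then $\sup_{t\le T}|Du(\cdot,t)|_\alpha\le C$. The constants $\alpha$ and $C$ depend only on $N$, $a_0$, $R$, the Lipschitz constant of $F$ and, in the second case, the $C^3$ norm of $u(\cdot,0)$.
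\end{lema}

\begin{proof}
Let $h\in\R^N\setminus\{0\}$ and $u_h=u(\cdot+h,\cdot)$. Suppose that $u_h-u-\phi$ has a strict local maximum at $Z_0$. Maximize $u_h(Z)-u(Z')-\phi(Z)-|Z-Z'|^2/(2\gamma)$ near $(Z_0,Z_0)$. The two test gradients have norm at most $R$ and differ by $\nabla\phi(Z)$. We subtract the viscosity inequalities and bound the small jumps by those of $\phi$, using simultaneous translations. Then we let $\gamma$ tend to $0$, followed by the radius of the small jumps. With $\I=-\Lambda$, this gives
\[
c\,\phi_t(Z_0)\le\I(u_h-u,D\phi(Z_0),Z_0)+C|D\phi(Z_0)|+C|h|\quad\text{for some }c\in[a_0,a_0^{-1}].
\]
Minima are treated in the same way. Hence $v=(u_h-u)/|h|$ satisfies $|v|\le R$ and \eqref{pucci} in $Q_{T+1}$, with $K$ independent of $h$.

Extend $v$ by $v(x,t)=v(x,0)$ for $t<0$. In the first case \eqref{pucci} holds for all times. In the second case $v(\cdot,0)$ is bounded in $C_b^2$. Also, a test function touching from above at $t\le0$ has $\phi_t\le0$, and one touching from below has $\phi_t\ge0$. So \eqref{pucci} holds for $t\le0$ as well, with a larger $K$. The H\"older estimate applies uniformly in $h$.
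\end{proof}

The next Schauder estimate is of a standard type. We include its short proof.

\begin{lema}\label{sch}
Let $\alpha\in(0,1)$. Let $A\ge a_0$, $B$ and $f$ be continuous on $\bar Q_T$ and bounded in $C^\alpha(\R^N)$ uniformly in $t$. Let $v$ be a classical solution of $v_t+A\Lambda v+\langle B,Dv\rangle=f$ with $\sup_t|v|_{1+\alpha}<\infty$. Then
\[
\sup_t|v|_{1+\alpha}\le C\big(|v(\cdot,0)|_{1+\alpha}+\sup_t|f|_\alpha+\|v\|\big),
\]
where $C$ depends only on $N,\alpha,a_0$ and the bounds on $A,B$.
\end{lema}

\begin{proof}
Let $\Pi_j$ be the Littlewood--Paley projections, so that $|g|_{1+\alpha}$ is equivalent to $|g|_\infty+\sup_{j\ge1}2^{j(1+\alpha)}|\Pi_jg|_\infty$. Fix $(x_0,t_0)$, $j$ and $J\ge1$, and put $t_1=(t_0-J2^{-j})_+$. Freezing $A$ and $B$ at $x_0$ produces a right side $\tilde f$ with
\[
|\tilde f(x,t)-f(x_0,t)|\le CE|x-x_0|^\alpha,\qquad E:=\sup_t|f|_\alpha+\|\Lambda v\|+\|Dv\| .
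\]
By Duhamel's formula,
\[
\Pi_jv(x_0,t_0)=\big(\Gamma_{t_1}*v(\cdot,t_1)\big)(x_0)+\int_{t_1}^{t_0}\big(\Gamma_s*\tilde f(\cdot,s)\big)(x_0)\,ds .
\]
Here $\Gamma_s$ is $\Pi_j$ applied to the Poisson kernel at height $\int_s^{t_0}A(x_0,\cdot)$, translated by $\int_s^{t_0}B(x_0,\cdot)$. It has mean zero, and by scaling $\int|\Gamma_s(z)||z|^\alpha dz\le C_J2^{-j\alpha}$. The first term is at most $Ce^{-c2^j(t_0-t_1)}2^{-j(1+\alpha)}|v(\cdot,t_1)|_{1+\alpha}$ in absolute value. Thus
\[
2^{j(1+\alpha)}|\Pi_jv(x_0,t_0)|\le C|v(\cdot,0)|_{1+\alpha}+Ce^{-cJ}\sup_t|v|_{1+\alpha}+C_JE .
\]
Fix $J$ large, and absorb $\|\Lambda v\|+\|Dv\|$ by interpolation.
\end{proof}

\begin{lema}\label{smooth}
Under the assumptions of Theorem \ref{crit}{\rm(iii)}, the map $\theta\mapsto w_\theta$ is smooth from $\Theta_R$ into $C^{1,\alpha}(\T^N)$, $\alpha=\alpha(R)$, with bounded derivatives. Moreover $u$ has bounded derivatives of all orders in $\bar Q_T$.
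\end{lema}

\begin{proof}
By \eqref{doe}, $(\theta,w_\theta)$ is a zero of the smooth map
\[
(\theta,w)\mapsto\Lambda w+\kappa\int w+G(x,\cdot,p+Dw,\tau)
\]
from $\R^{2N+1}\times C^{1,\alpha}(\T^N)$ to $C^\alpha(\T^N)$. Its derivative in $w$ is $\mathcal Lv=\Lambda v+\kappa\int v+\langle B,Dv\rangle$, with $B$ bounded in $C^\alpha$ for $\theta\in\Theta_R$. By \eqref{doe} and the maximum principle, $\kappa|v|_\infty\le|\mathcal Lv|_\infty$. Lemma \ref{sch}, applied to $tv(y)$, and interpolation then give $|v|_{1+\alpha}\le C_R|\mathcal Lv|_\alpha$.

For $B=0$ the operator $\mathcal L$ is invertible, because the Riesz transforms are bounded on $C^\alpha(\T^N)$. By the method of continuity it is invertible in general, with norm of the inverse at most $C_R$. The implicit function theorem and the uniqueness of $w_\theta$ prove the first assertion.

It follows that $\bar G$ and $\bar H$ are smooth, with derivatives bounded uniformly in $x$ on bounded sets of the other variables. Also $-\partial_l\bar H\in[a_0,a_0^{-1}]$. By Lemma \ref{c1a}, $Du$ and $\Lambda u$ are continuous and bounded in $C^{\alpha'}(\R^N)$ for some $\alpha'\in(0,1)$. So $u_t+\bar H(x,Du,-\Lambda u)=0$ holds classically.

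Suppose that $u$ is bounded in $C^{n+\alpha'}(\R^N)$ uniformly in $t$, for some $n\ge1$. Differentiate the equation $n-1$ times in $x$ and take a spatial difference quotient. The result is an equation as in Lemma \ref{sch}, with coefficients and right side bounded in $C^{\alpha'}$ independently of the increment. Hence $u$ is bounded in $C^{n+1+\alpha'}$. By induction all spatial derivatives are bounded, and the equation gives the time derivatives.
\end{proof}

\end{document}
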